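\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\mrm}[1]{\mathrm{#1}}
\newcommand{\til}[1]{\tilde{#1}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\T}{\mrm{T}}
\newcommand{\Der}{\opn{Der}}
\newcommand{\RHom}{\mrm{R}\opn{Hom}}

\begin{document}

\title{The failure of Sharp's conjecture over commutative DG rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Kawasaki's solution of Sharp's conjecture, a noetherian ring has a dualizing complex exactly when it is a quotient of a Gorenstein ring of finite Krull dimension. We show that this theorem does not extend to commutative differential graded rings. We construct a Gorenstein DG-ring $A$, with $H^0(A)$ an excellent henselian regular local ring of dimension two, which is not cohomologically essentially of finite type over any noetherian ring, even up to quasi-isomorphism. A second construction gives such a DG-ring with $H^0(A)$ a countable Gorenstein domain of dimension one. In characteristic zero both dimensions are the least possible. It follows that in every positive dimension there are DG-rings with noetherian cohomology which have no noetherian model.
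\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Motivation: the base ring in derived duality}

Duality theory for a commutative DG-ring $A$ is usually set up over a base. One fixes a noetherian ring $\K$ over which $\bar{A}:=H^0(A)$ is essentially of finite type. One then replaces $A$ by a model whose degree zero part is a localization of a polynomial ring over $\K$, and transports a dualizing complex from that ring to $A$. This is how Yekutieli produces dualizing DG-modules in \cite[Section 7]{Ye}. It is also the starting point of Shaul's construction \cite{Sh} of rigid dualizing DG-modules and of the twisted inverse image, where $\K$ is Gorenstein of finite Krull dimension.

For an ordinary ring, asking for such a base costs nothing. Sharp \cite{Sharp} conjectured, and Kawasaki \cite[Corollary 1.4]{Ka} proved, that a noetherian ring with a dualizing complex is a quotient of a Gorenstein ring of finite Krull dimension. This theorem is invoked in \cite[Section 0.4]{Sh} to explain the generality chosen there. Whether the same holds for DG-rings is a separate matter, and leads to two questions.
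\begin{enumerate}
\item If $A$ has a dualizing DG-module, is there, up to quasi-isomorphism, a map from a Gorenstein ring to $A$ which is surjective on $H^0$?
\item If $A$ has noetherian cohomology, is it quasi-isomorphic to a DG-ring whose degree zero part is noetherian?
\end{enumerate}
Positive answers would let one reduce foundational statements about DG-rings to statements about noetherian rings. We show that both answers are negative.

\subsection{Obstruction classes}

Let $R$ be a noetherian $\Q$-algebra. A class $\kappa$ in the Andr\'e--Quillen cohomology group $\T^{n+1}(R,R)$, with $n\ge 1$, determines a DG-ring $A_\kappa$ with cohomology $R\oplus R[n]$. If a ring map $B\to R$ lifts to $A_\kappa$, then $\kappa$ restricts to zero on $B$.

A nonzero class does not suffice for a counterexample. For instance, if $R$ is a quotient of a polynomial ring over $\Q$, then that ring kills every $\kappa$. We must find a class which survives on \emph{all} noetherian rings $B$ mapping onto $R$, however singular or nonreduced they may be. We do this in two independent ways. The first counts the infinitesimal thickenings of a suitable regular ring. The second looks at a formal fiber.

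\subsection{Main results}

We say that $A$ has a \emph{noetherian base} if, after inverting quasi-isomorphisms, there is a morphism from a noetherian ring $B$ to $A$ such that $B\to\bar{A}$ is essentially of finite type.

Section 1 fixes notation and collects facts on Andr\'e--Quillen cohomology. In Section 2 we construct $A_\kappa$ and show that it is Gorenstein when $R$ is.

Section 3 introduces a ring of power series in two variables, and proves a rigidity property of its derivations. In Section 4 we use this property to bound the number of its thickenings. The outcome is our main result, Theorem \ref{thm:excellent} below.

\begin{thm}\label{thm:A}
There is a Gorenstein DG $\Q$-ring $A$ with the following properties.
\begin{enumerate}
\item $\bar{A}$ is an excellent henselian regular local ring of dimension two.
\item $H^{-1}(A)\cong\bar{A}$, and $H^i(A)=0$ for $i<-1$.
\item $A$ has no noetherian base.
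\end{enumerate}
\end{thm}

The ring in this theorem is very large. Section 5 shows that, once excellence is given up, the same failure occurs for countable rings and in lower dimension (Theorem \ref{thm:countable}).

\begin{thm}\label{thm:B}
There is a Gorenstein DG $\Q$-ring $A$ without a noetherian base, such that $\bar{A}$ is a countable Gorenstein local domain of dimension one and $H(A)\cong\bar{A}\oplus\bar{A}[2]$.
\end{thm}

The two questions above are then settled by Corollary \ref{cor:main}.

\begin{cor}
For every $d\ge1$ there is a Gorenstein DG-ring $A$ with $\dim\bar{A}=d$, such that every DG-ring $A'$ connected to $A$ by quasi-isomorphisms satisfies:
\begin{enumerate}
\item $A'$ receives no cohomologically finite map from a noetherian ring, and in particular none from a Gorenstein ring.
\item The ring $(A')^0$ is not noetherian.
\item $A'$ lies in none of the categories $\opn{DGR}_{\opn{eftf}/\K}$ of \cite{Sh}.
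\end{enumerate}
For $d\ge2$ one may take $\bar{A}$ to be excellent and regular.
\end{cor}

\subsection{Scope of this work}

In characteristic zero the examples are as small as possible in several respects. By Proposition \ref{prop:positive}, a noetherian base exists if $\bar{A}$ is artinian, or complete local, or essentially of finite type over a regular ring which is countable or of dimension at most one. So neither dimension can be lowered, and the ring in Theorem \ref{thm:A} can be neither countable nor complete.

We do not characterize the rings $R$ for which every DG-ring with $\bar{A}=R$ has a noetherian base. In particular, we do not decide the case of convergent complex power series in two variables. We also make no claim in positive or mixed characteristic.

\subsection{Related papers}

Dualizing DG-modules and Gorenstein DG-rings are studied in \cite{FIJ, Ye, Lu}. If the Gorenstein ring in Sharp's conjecture is allowed to be a DG-ring, then for a local ring the conjecture follows from a trivial extension, as J{\o}rgensen showed \cite{Jo}. The point of Kawasaki's theorem, and of our examples, is that the base is an ordinary ring. Kawasaki's proof passes through Macaulayfication, which has since been strengthened for schemes by \v{C}esnavi\v{c}ius \cite{Ce} and MacBrough \cite{Mac}.

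The earlier result closest in spirit is due to Heitmann and Jorgensen \cite{HJ}. They found a local domain whose completion is a complete intersection, but which is not a quotient of a regular local ring. We know of no earlier example of a DG-ring with noetherian cohomology and no noetherian base.

Several ingredients below are adaptations of known ideas. The ring in Section 3 is a ring of Eisenstein type, like the Weierstrass systems of Denef and Lipshitz \cite{DL}. Lemma \ref{lem:hartogs} is an algebraic version of Hartogs' theorem. Its use to suppress $\opn{Ext}^1$ of a flat module while keeping $\opn{Ext}^2$ is modeled on Gruson's computations over uncountable fields \cite{Gr}. The domain in Section 5 is built in the manner of Akizuki and of Ferrand and Raynaud \cite{FR}.

\section{Preliminaries}

All rings are commutative, and all DG-rings are commutative and non-positive, as in \cite[Section 1]{Sh}. A DG-ring $A$ is \emph{cohomologically noetherian} if $\bar{A}$ is noetherian and $H(A)$ is a finitely generated $\bar{A}$-module. Such a DG-ring is \emph{Gorenstein} if $A$ is a dualizing DG-module over itself. We only need the following special case of a criterion of Lurie (\cite[Proposition 4.3.8]{Lu}; see also \cite[Section 6]{Sh}).

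\begin{prop}\label{prop:lurie}
Let $A$ be a cohomologically noetherian DG-ring. If $\RHom_A(\bar{A},A)$ is a dualizing complex over $\bar{A}$, then $A$ is Gorenstein.
\end{prop}

\begin{dfn}
A \emph{noetherian base} for a DG-ring $A$ is a morphism $B\to A$, in the category of DG-rings with quasi-isomorphisms inverted, such that $B$ is a noetherian ring and the induced map $B\to\bar{A}$ is essentially of finite type.
\end{dfn}

The functor $\Q\otimes_{\mathbb{Z}}-$ preserves quasi-isomorphisms. Hence, if a DG $\Q$-ring $A$ has a noetherian base, it has one in which $B$ is a $\Q$-algebra and the morphism is $\Q$-linear. Such a morphism is represented by a homomorphism $\til{B}\to A$, where $\til{B}\to B$ is a semi-free resolution over $\Q$. \textbf{From now on all rings are $\Q$-algebras.}

Given a ring map $B\to C$ with cotangent complex $\mrm{L}_{C/B}$, and a $C$-module $M$, set
\[
\T^i(C/B,M):=\opn{Ext}^i_C(\mrm{L}_{C/B},M),\qquad \T^i(C,M):=\T^i(C/\Q,M).
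\]
If $\til{C}\to C$ is a semi-free resolution over $\Q$, then $\T^i(C,M)=H^i(\Der(\til{C},M))$. We use the following standard facts \cite{An, Qu}.
\begin{enumerate}
\item[(T1)] $\T^0(C,M)=\Der(C,M)$, and $\T^1(C,M)$ classifies the square zero extensions of $C$ by $M$. Ring maps $B'\to B\to C$ give an exact sequence
\[
\T^i(C/B,M)\to\T^i(C/B',M)\to\T^i(B/B',M)\to\T^{i+1}(C/B,M).
\]
\item[(T2)] The cotangent complex commutes with Tor-independent base change, and vanishes for localizations. If $C$ is a localization of a polynomial ring over $B$, then $\T^i(C/B,-)=0$ for $i>0$.
\item[(T3)] If $B\to C$ is a surjection of noetherian rings and $M$ is finitely generated, then $\T^i(C/B,M)$ is finitely generated, and its formation commutes with localization.
\item[(T4)] If $C$ is regular, then $\mrm{L}_{C/\Q}\cong\Omega_{C/\Q}$ is a flat module.
\end{enumerate}

\begin{lem}\label{lem:complete}
Let $(B,\m)$ be a noetherian local ring, and let $M$ be a finitely generated $\widehat{B}$-module.
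\begin{enumerate}
\item The map $\T^i(\widehat{B},M)\to\T^i(B,M)$ is bijective for all $i$.
\item If $B$ is regular, then $\T^i(B,M)=0$ for all $i>0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By (T2) we have $\mrm{L}_{\widehat{B}/B}\otimes^{\mrm{L}}_B B/\m=0$. Hence $\RHom_{\widehat{B}}(\mrm{L}_{\widehat{B}/B},-)$ vanishes on modules of finite length. It then vanishes on $M=\mrm{R}\varprojlim M/\m^nM$, and (T1) applies.

(2) By Matlis duality $M\cong N^{\vee}$ for an artinian module $N$. So $\opn{Ext}^i_B(\Omega_{B/\Q},M)\cong\opn{Tor}_i^B(\Omega_{B/\Q},N)^{\vee}$, which is zero by (T4).
\end{proof}

\begin{lem}\label{lem:artin-rees}
Let $B$ be a noetherian ring, let $R=B/J$, and let $M$ be an $R$-module. Every class in $\T^2(R/B,M)$ comes from $\T^2(R/(B/J^m),M)$ for some $m$.
\end{lem}
\begin{proof}
Choose a surjection $B^r\to J$ with kernel $U$, and let $U_0\subseteq U$ be the submodule of Koszul relations. By \cite{LS}, $\T^2(R/B,M)$ is naturally the cokernel of
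\[
\opn{Hom}_B(B^r,M)\to\opn{Hom}_B(U/U_0,M).
\]
Let $\phi:U\to M$ represent the given class. It vanishes on $JU$. By the Artin--Rees lemma, $U\cap J^{m-1}B^r\subseteq JU$ for large $m$. So $\phi$ extends to $(U+J^{m-1}B^r)/J^mB^r$, by declaring it to be zero on $J^{m-1}B^r$. This is the module of relations of $J/J^m$ over $B/J^m$, and the extension kills the Koszul relations.
\end{proof}

\section{DG-rings attached to obstruction classes}

Let $R$ be a noetherian ring, let $n\ge1$, and let $\kappa\in\T^{n+1}(R,R)$. Choose a semi-free resolution $P\to R$ over $\Q$, and a derivation $\delta:P\to R$ of degree $n+1$ which is a cocycle representing $\kappa$. Define
\[
A_\kappa:=P\oplus R\epsilon,\qquad \deg\epsilon=-n,\quad \epsilon^2=0,\quad d(p+r\epsilon)=d(p)+\delta(p)\epsilon,
\]
where $P$ acts on $R\epsilon$ through $R$. This is a DG-ring. The exact sequence $0\to R\epsilon\to A_\kappa\to P\to0$ shows that $H(A_\kappa)=R[\epsilon]/(\epsilon^2)$.

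\begin{prop}\label{prop:gorenstein}
Let $R$ be a Gorenstein noetherian ring of finite Krull dimension. Let $A$ be a DG-ring with $H(A)=R[\epsilon]/(\epsilon^2)$, where $\deg\epsilon=-n<0$. Then $A$ is Gorenstein.
\end{prop}
\begin{proof}
Over $H(A)$, the module $R$ has a free resolution with one generator at each step, whose differentials are multiplication by $\epsilon$. It lifts to a semi-free resolution of the DG $A$-module $R$, with one basis element in each degree $-j(n+1)$, $j\ge0$. This gives the Eilenberg--Moore spectral sequence
\[
\opn{Ext}_{H(A)}(R,H(A))\Longrightarrow H(\RHom_A(R,A)).
\]
It converges, since $H(A)$ is bounded and so only finitely many basis elements contribute to each degree. The left side is $\opn{Hom}_{H(A)}(R,H(A))=R\epsilon$. Hence $\RHom_A(R,A)\cong R[n]$, and Proposition \ref{prop:lurie} applies.
\end{proof}

\begin{prop}\label{prop:obstruction}
Assume that $R$ is local and that $A_\kappa$ has a noetherian base. Then there is a surjection $B\to R$ from a noetherian local ring, such that $\kappa$ maps to zero in $\T^{n+1}(B,R)$.
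\end{prop}
\begin{proof}
Let $B_0$ be a noetherian base, represented by a homomorphism $\til{B}_0\to A_\kappa$. Write it as $b\mapsto\psi(b)+\eta(b)\epsilon$. Then $\psi:\til{B}_0\to P$ is a DG-ring map lifting $B_0\to R$, and $\eta$ is a derivation of degree $n$. Compatibility with the differentials says that $\delta\circ\psi=\eta\circ d$. So $\kappa$ maps to zero in $\T^{n+1}(B_0,R)$.

Factor $B_0\to R$ as $B_0\to B\to R$, where $B$ is a local ring of a polynomial ring over $B_0$ in finitely many variables, and the second map is surjective. By (T1) and (T2), the map $\T^{n+1}(B,R)\to\T^{n+1}(B_0,R)$ is injective.
\end{proof}

The next statement is routine obstruction theory. We include it to show where counterexamples cannot be found.

\begin{prop}\label{prop:positive}
A cohomologically noetherian DG $\Q$-ring $A$ has a regular noetherian base in each of the following cases.
\begin{enumerate}
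\item $\bar{A}$ is essentially of finite type over a regular $\Q$-algebra which is countable, or has dimension at most one. This includes the case where $\bar{A}$ is artinian.
\item $\bar{A}$ is a complete local ring.
\end{enumerate}
\end{prop}
\begin{proof}
Consecutive truncations of $A$ are square zero extensions \cite[Lemma 2.2.1.1]{TV}. So a ring map $B\to\bar{A}$ lifts to $A$ provided that $\T^{n+1}(B,H^{-n}(A))=0$ for all $n\ge1$.

In case (1), let $B$ be the given regular ring. The flat module $\Omega_{B/\Q}$ has projective dimension at most one. This is clear if $\dim B\le1$, and it holds for every countably presented flat module \cite{La}. In case (2), write $\bar{A}$ as a quotient of a power series ring $B$ over a field, and use Lemma \ref{lem:complete}(2).
\end{proof}

\section{Power series of linear growth}

We fix notation for this section and the next. Let $\mathfrak{c}=2^{\aleph_0}$ and $\lambda=2^{\mathfrak{c}}$, so that $\lambda^{\mathfrak{c}}=\lambda$. Let $I$ be a set of cardinality $\lambda$, and let
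\[
k:=\C(s_i,t_i\mid i\in I)
\]
be the field of rational functions in the indeterminates $s_i,t_i$. A \emph{gauge} is a finite dimensional $\C$-subspace $W\subseteq k$ containing $1$. We write $W^m$ for the $\C$-span of the products of $m$ elements of $W$. It is again a gauge.

\begin{dfn}
Let $R\subseteq k[[x,y]]$ be the set of series $G$ for which there is a gauge $W$, such that for every $d\ge 0$ the coefficients of $G$ in total degree $d$ lie in $W^{d+1}$. Set $R_1:=R\cap k[[y]]$.
\end{dfn}

Replacing $W$ by a power, one may replace $d+1$ by any positive multiple of it. It follows that $R$ is a $k$-subalgebra which contains $\C[[x,y]]$. It is stable under $k$-linear substitutions in $x,y$, under partial derivatives, under deleting terms, and under exact division by monomials. Each element of $R$ involves only finitely many of the $s_i,t_i$. Both $R$ and $k[[x,y]]$ have cardinality $\lambda$.

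\begin{prop}\label{prop:ring}
The ring $R$ is an excellent henselian regular local ring, with completion $k[[x,y]]$. The ring $R_1$ is a discrete valuation ring, with completion $k[[y]]$.
\end{prop}
\begin{proof}
Step 1: division. Let $f\in R$ have order $e<\infty$. After a linear change of coordinates and a scaling, $f=x^e-h$, where $h$ has order at least $e$ and no term $x^e$. Give $x^ay^b$ the weight $a+2b$. Then all monomials of $h$ have weight greater than $e$.

For a series $g$, write $g=x^e\alpha(g)+\beta(g)$, where $\beta(g)$ has degree less than $e$ in $x$. The operator $\Phi(g):=h\alpha(g)$ raises weights, so $g':=\sum_{m\ge0}\Phi^m(g)$ converges. From $g'=g+h\alpha(g')$ we get
\[
g=f\alpha(g')+\beta(g').
\]
Suppose $g\in R$. Choose a gauge $W$ such that the coefficients of $g$ of weight $w$ lie in $W^{w+1}$, and those of $h$ lie in $W^{w-e}$. The latter is possible because $w+1\le(e+2)(w-e)$ for $w>e$. The condition on $g$ is preserved by $\Phi$, so it holds for $g'$. Hence $\alpha(g')$ and $\beta(g')$ belong to $R$.

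Step 2: regularity and excellence. The case $e=0$ shows that series in $R$ with nonzero constant term are units. So $R$ is local with maximal ideal $\m=(x,y)$, and $R_1$ is a discrete valuation ring with uniformizer $y$. For $f\ne0$, Step 1 shows that in suitable coordinates $R/fR$ is a finite $R_1$-module. Hence $R$ is noetherian. The completions are as stated, so $R$ is regular of dimension two.

By \cite[Theorem 102]{Ma}, a regular local ring of dimension $r$ with a coefficient field of characteristic zero is excellent, if it has derivations $D_1,\dots,D_r$ over that field and elements $x_1,\dots,x_r$ with $D_a(x_b)=\delta_{ab}$. Here the partial derivatives do the job.

Step 3: the henselian property. It is enough to find a solution in $\m$ of an equation $Z=a_0+a_1Z+\dots+a_rZ^r$, where $a_j\in R$ and $a_0,a_1\in\m$. Choose a gauge $W$ which contains the constant terms of the $a_j$, and such that their coefficients of degree $d\ge1$ lie in $W^{2d-1}$. Consider the series without constant term whose coefficients of degree $d$ lie in $W^{2d-1}$ for all $d\ge 1$. They form an $\m$-adically closed subset of $\widehat{R}$ which is contained in $R$. The right side of the equation is a contraction of this set, so it has a fixed point there.
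\end{proof}

Set $Q:=\widehat{R}/R$. Since $R\to\widehat{R}$ is faithfully flat, $Q$ is a flat $R$-module. The next lemma says that membership in $R$ can be tested on lines.

\begin{lem}\label{lem:hartogs}
Let $u,v$ be a basis of $kx+ky$ over $k$. An element of $Q$ which is divisible by $u-cv$ for uncountably many $c\in\C$ is zero.
\end{lem}
\begin{proof}
We may assume that $u=x$ and $v=y$. Represent the element by $G=\sum_dG_d(x,y)$, with $G_d$ homogeneous of degree $d$. For uncountably many $c$ we have $G(cy,y)\in R$, so there is a gauge $W_c$ with
\[
G_d(c,1)\in W_c^{d+1}\quad\text{for all } d.
\]

We claim that the $W_c$ can be taken from a countable family. Let $q$ be a nonzero polynomial in a finite set $\Xi$ of our indeterminates, and let $m\ge\deg q$. Put
\[
W(q,\Xi,m):=\{p/q\mid p\in\C[\Xi],\ \deg p\le m\}.
\]
Every gauge is contained in one of this form, and $W(q,\Xi,m)^d=W(q^d,\Xi,dm)$.

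The coefficients of $G$, and hence all the $G_d(c,1)$, lie in a ring $\mathcal{O}=\C[\Xi_0][\Pi^{-1}]$. Here $\Xi_0$ is a countable set of indeterminates, and $\Pi$ is a countable set of irreducible polynomials in them. Write $q=q'q''$, where $q'$ is a product of members of $\Pi$ and no member of $\Pi$ divides $q''$. If $p/q^d\in\mathcal{O}$, then $p/(q'')^d$ is a polynomial in $\C[\Xi_0]$ by unique factorization. Therefore
\[
\mathcal{O}\cap W(q,\Xi,m)^d\subseteq W(q',\Xi\cap\Xi_0,m)^d .
\]
Only countably many gauges occur on the right, and the claim follows.

So a single gauge $W$ serves infinitely many $c$. By Lagrange interpolation at $d+1$ of these complex numbers, the coefficients of $G_d$ lie in $W^{d+1}$. Thus $G\in R$.
\end{proof}

For $i\in I$ put $\ell_i:=x-s_iy$, and let $Q':=Q[\ell_i^{-1}\mid i\in I]$. Since $Q$ is flat, it is a submodule of $Q'$. We can now prove the rigidity property of $R$.

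\begin{prop}\label{prop:rigid}
A $k$-linear derivation $\Delta:R\to Q'$ which vanishes on $\C[[x,y]]$ is zero. Consequently, there are at most $\lambda$ such $k$-linear derivations $R\to Q'$ in all, with arbitrary restriction to $\C[[x,y]]$.
\end{prop}
\begin{proof}
Step 1: generators. Let $V$ be a finite dimensional $\C$-subspace of $kx+ky$ which contains $x$ and $y$. Let $S_V\subseteq R$ be the ring of power series with complex coefficients in a basis of $V$, evaluated in $k[[x,y]]$. If $W$ is a gauge and $V=Wx+Wy$, then $S_V$ consists of the series whose coefficients of degree $d$ lie in $W^d$. Since $W^{d+1}=W\cdot W^d$, the rings $S_V$ span $R$ over $k$. So it is enough to show that $\Delta(S_V)=0$.

Step 2: induction on $\dim_{\C}V$. For $V=\C x+\C y$ this is the hypothesis. Otherwise write $V=V'\oplus\C u$ with $x,y\in V'$, and choose $v\in\{x,y\}$ such that $u,v$ are independent over $k$.

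Let $G\in S_V$ and $c\in\C$. Substituting $cv$ for $u$ in a power series representing $G$, we obtain
\[
G=G_c+(u-cv)H_c,\qquad G_c\in S_{V'},\quad H_c\in S_V .
\]
By induction $\Delta(G_c)=0$. Also $\Delta(u-cv)=0$, since $\Delta$ is $k$-linear and kills $x$ and $y$. So $\Delta(G)\in(u-cv)Q'$ for every $c$.

The forms $u-cv$ are pairwise non-proportional, and together they involve only finitely many indeterminates. Hence for all but finitely many $c$, the form $u-cv$ is proportional to no $\ell_i$. For such $c$ the $\ell_i$ are nonzero in the domain $R/(u-cv)$, so they act injectively on the flat module $Q/(u-cv)Q$.

Write $\Delta(G)=g/s$, with $g\in Q$ and $s$ a product of some of the $\ell_i$. It follows that $g\in(u-cv)Q$ for all but finitely many $c$. By Lemma \ref{lem:hartogs}, $g=0$.

Step 3: the count. By Step 2, a $k$-linear derivation $R\to Q'$ is determined by its restriction to $\C[[x,y]]$. There are at most $\lambda^{\mathfrak{c}}=\lambda$ maps $\C[[x,y]]\to Q'$.
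\end{proof}

\section{An excellent counterexample}

The plan is to show that noetherian rings account for at most $\lambda$ classes in $\T^2(R,R)$, up to torsion, and then to exhibit $2^\lambda$ classes.

\subsection{Counting thickenings}

\begin{lem}\label{lem:normalize}
Let $N$ be a finitely generated $R$-module. Every derivation $k\to N\otimes_RQ$ extends to a derivation $R\to N\otimes_RQ$ which factors through a derivation $R\to\widehat{N}$.
\end{lem}
\begin{proof}
The map $\widehat{N}\to N\otimes_RQ$ is a surjection of $k$-vector spaces, so the given derivation lifts to a derivation $\partial:k\to\widehat{N}$. Extend it by $\sum c_{ab}x^ay^b\mapsto\sum x^ay^b\partial(c_{ab})$.
\end{proof}

\begin{lem}\label{lem:T1}
If $N$ is a finitely generated torsion-free $R$-module, then $|\T^1(R,N)|\le\lambda$.
\end{lem}
\begin{proof}
Consider the exact sequence $0\to N\to\widehat{N}\to N\otimes_RQ\to0$. By Lemma \ref{lem:complete}(2), $\T^1(R,N)$ is the cokernel of $\Der(R,\widehat{N})\to\Der(R,N\otimes_RQ)$. By Lemma \ref{lem:normalize}, every class in it is represented by a $k$-linear derivation. An embedding $N\subseteq R^r$ gives $N\otimes_RQ\subseteq(Q')^r$, so Proposition \ref{prop:rigid} applies.
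\end{proof}

\begin{prop}\label{prop:few}
There is a subset $Z\subseteq\T^2(R,R)$ of cardinality at most $\lambda$ with the following property. If $\kappa\in\T^2(R,R)$ and $A_\kappa$ has a noetherian base, then $f\kappa\in Z$ for some nonzero $f\in R$.
\end{prop}
\begin{proof}
Call a surjection $B\to R$ a \emph{torsion-free thickening} if $B$ is noetherian, the kernel $J$ is nilpotent, and $B\to B_J$ is injective. Let $Z$ be the union of the images of the maps $\T^2(R/B,R)\to\T^2(R,R)$, over all torsion-free thickenings.

Step 1: the size of $Z$. Given a torsion-free thickening, set $J_m:=B\cap J^mB_J$ and $B_m:=B/J_m$. Then $B_1=R$, and $B_m=B$ for large $m$. The ring $B_{m+1}$ is a square zero extension of $B_m$ by $N:=J_m/J_{m+1}$, which is a finitely generated torsion-free $R$-module.

Up to isomorphism there are at most $\lambda$ such modules. For fixed $B_m\to R$ and $N$, the exact sequence
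\[
\T^1(R,N)\to\T^1(B_m,N)\to\T^2(R/B_m,N),
\]
together with Lemma \ref{lem:T1} and (T3), shows that there are at most $\lambda$ extensions. By induction on $m$, there are at most $\lambda$ torsion-free thickenings, up to isomorphism over $R$. By (T3), each contributes at most $\lambda$ elements to $Z$. So $|Z|\le\lambda$.

Step 2: reduction to thickenings. Suppose that $A_\kappa$ has a noetherian base. By Proposition \ref{prop:obstruction} and (T1), $\kappa$ is the image of a class $\til{\kappa}\in\T^2(R/B,R)$, where $B$ is noetherian and $R=B/J$. By Lemma \ref{lem:artin-rees} we may assume that $J$ is nilpotent.

Let $B'$ be the image of $B$ in $B_J$. Then $B'\to R$ is a torsion-free thickening, and there is an exact sequence of $R$-modules
\[
\T^2(R/B',R)\to\T^2(R/B,R)\to\T^2(B'/B,R).
\]
Since $B\to B'$ becomes an isomorphism after localizing at $J$, (T3) shows that the last module is torsion. Hence $f\til{\kappa}$ comes from $\T^2(R/B',R)$ for some $f\ne0$, and $f\kappa\in Z$.
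\end{proof}

\subsection{A large family of classes}

Set $E:=Q'/Q$. The sequences $0\to Q\to Q'\to E\to0$ and $0\to R\to\widehat{R}\to Q\to0$ give $R$-linear connecting maps
\[
\Der(R,E)\to\T^1(R,Q)\to\T^2(R,R).
\]
We denote their composition by $D\mapsto\kappa(D)$. The second map is bijective by Lemma \ref{lem:complete}(2). Therefore
\begin{equation}\label{eqn:kernel}
\kappa(D)=0\iff D\text{ lifts to a derivation }R\to Q'.
\end{equation}

For $i\in I$, the series $g_i:=\exp(t_iy)$ belongs to $R_1$.

\begin{lem}\label{lem:derivations}
For each $i\in I$ there is a $k$-linear derivation $D_i:R\to E$ such that:
\begin{enumerate}
\item $D_i(G)=0$ whenever $G$ does not involve $t_i$.
\item The annihilator of $D_i(g_i)$ is $\ell_iR$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $K_1$ be the fraction field of $R_1$. The substitution $\pi:R\to R_1$, $x\mapsto s_iy$, identifies $R/\ell_iR$ with $R_1$. It also identifies
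\[
\ell_i^{-1}Q/Q\cong Q/\ell_iQ\cong k[[y]]/R_1 .
\]
The last module is torsion-free and divisible over $R_1$. It is nonzero, since a series involving infinitely many indeterminates is not in $R_1$. So there is an $R$-linear injection $\iota:K_1\to E$, where $R$ acts on $K_1$ through $\pi$.

Let $k'\subseteq k$ be the subfield generated over $\C$ by all indeterminates except $t:=t_i$. We claim that $g_i$ is transcendental over the subfield $k'((y))(t)$ of $k((y))$. Suppose that $\sum_{j=0}^rp_jg_i^j=0$, with $p_j\in k'((y))[t]$ and $p_r\ne0$. Let $\partial$ denote coefficientwise differentiation with respect to $t$. Then
\[
(\partial-j'y)(pg_i^j)=(\partial p+(j-j')yp)\,g_i^j .
\]
So a power of $\partial-j'y$ kills the term with $j=j'$. On the terms with $j\ne j'$ the operator is injective, as one sees from the leading coefficient in $t$. Applying powers of these operators for $j'=0,\dots,r-1$ gives a contradiction.

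Let $L\subseteq K_1$ be the subfield generated by $k$ and $R_1\cap k'[[y]]$. By the claim, $g_i$ is transcendental over $L$. As the characteristic is zero, there is an $L$-linear derivation $\theta$ of $K_1$ with $\theta(g_i)=1$. Put $D_i:=\iota\circ\theta\circ\pi$. If $G$ does not involve $t_i$, then $\pi(G)\in L$, which gives (1). Since $D_i(g_i)=\iota(1)$, we get (2).
\end{proof}

For a subset $\Gamma\subseteq I$, define
\[
D_\Gamma:=\sum_{i\in\Gamma}D_i:R\to E,\qquad\kappa_\Gamma:=\kappa(D_\Gamma).
\]
By Lemma \ref{lem:derivations}(1), the sum is finite on each element of $R$. So $D_\Gamma$ is a $k$-linear derivation. The following result proves Theorem \ref{thm:A}.

\begin{thm}\label{thm:excellent}
For every $\Gamma\subseteq I$, the DG-ring $A_{\kappa_\Gamma}$ is Gorenstein, and its cohomology is $R\oplus R[1]$. For all but at most $\lambda$ of the $2^\lambda$ subsets $\Gamma$, it has no noetherian base.
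\end{thm}
\begin{proof}
The first assertion follows from Propositions \ref{prop:gorenstein} and \ref{prop:ring}. Suppose that more than $\lambda$ of these DG-rings have a noetherian base.

Step 1: a common multiple. By Proposition \ref{prop:few}, each of the corresponding subsets $\Gamma$ satisfies $f\kappa_\Gamma=z$ for some pair $(f,z)\in(R\setminus\{0\})\times Z$. There are at most $\lambda$ such pairs. So one pair $(f,z)$ serves a family $\mathcal{G}$ of more than $\lambda$ subsets. Fix $\Gamma_0\in\mathcal{G}$.

Step 2: there are few derivations $fD_\Gamma$. For $\Gamma\in\mathcal{G}$ we have $\kappa(fD_\Gamma-fD_{\Gamma_0})=0$. By (\ref{eqn:kernel}), $fD_\Gamma-fD_{\Gamma_0}$ lifts to a derivation $\Delta_\Gamma:R\to Q'$. Since $D_\Gamma$ and $D_{\Gamma_0}$ vanish on $k$, we have $\Delta_\Gamma(k)\subseteq Q$.

By Lemma \ref{lem:normalize} with $N=R$, we may subtract a derivation $R\to Q$ and assume that $\Delta_\Gamma$ is $k$-linear. This does not change its image in $\Der(R,E)$. Proposition \ref{prop:rigid} now shows that $fD_\Gamma$ takes at most $\lambda$ values as $\Gamma$ ranges over $\mathcal{G}$.

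Step 3: each value is taken rarely. Suppose that $fD_\Gamma=fD_{\Gamma'}$, and let $i$ lie in exactly one of $\Gamma$ and $\Gamma'$. Evaluating at $g_i$, Lemma \ref{lem:derivations}(1) gives $fD_i(g_i)=0$. By Lemma \ref{lem:derivations}(2), $\ell_i$ divides $f$. This happens for only finitely many $i$. So $\Gamma$ and $\Gamma'$ differ by a finite set, and each value is taken at most $\lambda$ times.

Steps 2 and 3 give $|\mathcal{G}|\le\lambda$, a contradiction.
\end{proof}

\section{A countable counterexample of dimension one}

The obstruction in this section comes from a formal fiber. We use an artinian ring whose deformations over ordinary rings are all described by Pfaffians, but which has further deformations over DG-rings. Let
\[
F:=\Q[u,v,w]/(uv,\ uw,\ vw,\ u^2-v^2,\ u^2-w^2).
\]
This is a graded artinian Gorenstein ring with Hilbert series $1+3q+q^2$.

\begin{lem}\label{lem:T3}
We have $\T^3(F,F)\ne0$.
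\end{lem}
\begin{proof}
Let $\Q[X]\to F$ be the minimal graded semi-free resolution, so that $\mrm{L}_{F/\Q}\cong F\otimes_{\Q}\Q X$. A variable of cohomological degree $-i$ has internal degree greater than $i$. The variables of cohomological degree $-1$ have internal degree $2$.

Let $e_j$ be the number of even variables of internal degree $j$, minus the number of odd ones. Then $\prod_j(1-q^j)^{-e_j}=1+3q+q^2$, which gives
\[
(e_1,\dots,e_5)=(3,-5,5,-10,24).
\]
So the part of $\mrm{L}_{F/\Q}$ of internal degree $5$ has Euler characteristic $e_5+3e_4+e_3=-1$. The only odd cohomological degree in which this part can be nonzero is $-3$. Hence $H^{-3}(\mrm{L}_{F/\Q})\ne0$. As $F$ is artinian and self-injective,
\[
\T^3(F,F)=\opn{Hom}_F(H^{-3}(\mrm{L}_{F/\Q}),F)\ne0. \qedhere
\]
\end{proof}

\begin{lem}\label{lem:pfaffian}
Let $B\to C$ be a flat local map of noetherian local rings, with $C$ complete. Assume that the closed fiber $\Lambda$ is artinian and Gorenstein, of embedding dimension three. Then $\T^i(\Lambda,\Lambda)\to\T^i(C,\Lambda)$ is injective for all $i\ge2$.
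\end{lem}
\begin{proof}
By \cite[Section 1]{AFH}, there is a minimal Cohen factorization $B\to P\to C$. That is, $P$ is a noetherian local ring which is flat over $B$, its closed fiber $P_0$ is regular of dimension three, and $C=P/\mathfrak{a}$.

By flatness, the minimal free resolution of $C$ over $P$ reduces to that of $\Lambda$ over $P_0$. So it has length three, and its last term has rank one. Again by flatness, a $P_0$-regular sequence of length three in $\mathfrak{a}P_0$ lifts to a $P$-regular sequence in $\mathfrak{a}$. Thus $\mathfrak{a}$ is a Gorenstein ideal of grade three. By the structure theorem \cite[Theorem 2.1]{BE}, it is generated by the submaximal Pfaffians of an alternating matrix of odd size.

Let $U$ be the polynomial ring over $\Q$ on the entries of a generic alternating matrix of that size, and let $U'$ be its quotient by the submaximal Pfaffians. We obtain maps $U\to P$ and $U'\to C$, with $\Lambda=P_0\otimes_UU'$. The Pfaffians generate an ideal of grade three in $P_0$, so the resolution of $U'$ over $U$ given in \cite{BE} remains exact over $P_0$. By (T2) and (T4),
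\[
\mrm{L}_{\Lambda/U'}\cong\mrm{L}_{P_0/U}\otimes^{\mrm{L}}_{P_0}\Lambda\cong\opn{cone}\bigl(\Omega_{U/\Q}\otimes_U\Lambda\to\Omega_{P_0/\Q}\otimes_{P_0}\Lambda\bigr).
\]
Both terms are flat over the artinian local ring $\Lambda$, hence free. So $\T^i(\Lambda/U',\Lambda)=0$ for $i\ge2$, and by (T1) the map $\T^i(\Lambda,\Lambda)\to\T^i(U',\Lambda)$ is injective. This map factors through $\T^i(C,\Lambda)$.
\end{proof}

\begin{lem}\label{lem:domain}
There is a countable noetherian local domain $S$ of dimension one with $\widehat{S}\cong F[[t]]$, such that $\widehat{S}/S$ is a vector space over the fraction field of $S$.
\end{lem}
\begin{proof}
Let $a_1,\dots,a_4$ be a basis of the maximal ideal of $F$. Choose $\sigma_1,\dots,\sigma_4\in\Q[[t]]$ algebraically independent over $\Q(t)$, and put $\tau_j:=\sigma_j+a_j$. A nonzero polynomial in $t,\tau_1,\dots,\tau_4$ has nonzero image in $\Q((t))$, so it is a unit of $F((t))$. Hence $F((t))$ contains the countable field $K:=\Q(t,\tau_1,\dots,\tau_4)$.

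Let $S:=K\cap F[[t]]$. This is a local domain. The subring $\Q[t,\tau_1,\dots,\tau_4]$ maps onto $F[t]/(t^m)$, and $S\cap t^mF[[t]]=t^mS$. So $S/t^mS=F[t]/(t^m)$ for all $m$.

If $a\in S$ is nonzero, then $t^m/a\in S$ for large $m$, so $S/aS$ has finite length. Thus $S$ is noetherian of dimension one, $\widehat{S}=F[[t]]$, and $K=S[1/t]$. Finally, $t$ acts bijectively on $\widehat{S}/S$.
\end{proof}

The ring $S$ is Gorenstein because its completion is. So the next result proves Theorem \ref{thm:B}.

\begin{thm}\label{thm:countable}
There is a class $\kappa\in\T^3(S,S)$ such that the Gorenstein DG-ring $A_\kappa$ has no noetherian base.
\end{thm}
\begin{proof}
Step 1: the class. By Lemma \ref{lem:T3}, choose $0\ne\kappa_F\in\T^3(F,F)$. Lemma \ref{lem:complete}(1), together with (T1) and (T2), gives restriction isomorphisms
\[
\T^3(S,\widehat{S})\xleftarrow{\ \cong\ }\T^3(\widehat{S},\widehat{S})\xrightarrow{\ \cong\ }\T^3(F[t],\widehat{S})\xrightarrow{\ \cong\ }\T^3(F,\widehat{S}).
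\]
Let $\hat{\kappa}\in\T^3(\widehat{S},\widehat{S})$ correspond to the image of $\kappa_F$ in the last group. Since $\widehat{S}/S$ is a vector space over the fraction field $K$, we have
\[
\T^3(S,\widehat{S}/S)=\T^3(K,\widehat{S}/S)=0.
\]
So there is $\kappa\in\T^3(S,S)$ with the same image as $\hat{\kappa}$ in $\T^3(S,\widehat{S})$. By Proposition \ref{prop:gorenstein}, $A_\kappa$ is Gorenstein.

Let $\Lambda:=F((t))$, the localization of $\widehat{S}$ at its minimal prime. Let $\kappa_\Lambda$ be the image of $\hat{\kappa}$ in $\T^3(\widehat{S},\Lambda)\cong\T^3(\Lambda,\Lambda)$. Its restriction to $F$ is the image of $\kappa_F$ in $\T^3(F,\Lambda)$. Since $F$ is a direct summand of the $F$-module $\Lambda$, it follows that $\kappa_\Lambda\ne0$.

Step 2: passing to the formal fiber. Suppose that $A_\kappa$ has a noetherian base. By Proposition \ref{prop:obstruction}, we can write $S=B/J$, where $B$ is a noetherian local ring and $\kappa$ maps to zero in $\T^3(B,S)$. By Lemma \ref{lem:complete}(1), $\hat{\kappa}$ maps to zero in $\T^3(\widehat{B},\widehat{S})\cong\T^3(B,\widehat{S})$.

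Let $\mathfrak{q}\subseteq\widehat{B}$ be the preimage of the minimal prime of $\widehat{S}$, and let $C$ be the completion of $\widehat{B}_{\mathfrak{q}}$. By (T2) and Lemma \ref{lem:complete}(1), $\T^3(C,\Lambda)\cong\T^3(\widehat{B},\Lambda)$. Hence $\kappa_\Lambda$ maps to zero in $\T^3(C,\Lambda)$.

The prime $\mathfrak{q}$ lies over $J$, so $B_J\to C$ is flat and local. Its closed fiber is $\Lambda$, which is artinian and Gorenstein of embedding dimension three. By Lemma \ref{lem:pfaffian}, $\kappa_\Lambda=0$. This contradicts Step 1.
\end{proof}

\begin{cor}\label{cor:main}
For every $d\ge1$ there is a Gorenstein DG-ring $A$ with $\dim\bar{A}=d$ and no noetherian base. For $d\ge2$ one may take $\bar{A}$ to be excellent and regular. No DG-ring $A'$ connected to $A$ by quasi-isomorphisms receives a cohomologically finite map from a noetherian ring, has a noetherian degree zero part, or belongs to a category $\opn{DGR}_{\opn{eftf}/\K}$.
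\end{cor}
\begin{proof}
For $d=1$ use Theorem \ref{thm:countable}. For $d\ge2$, take $A_0$ without a noetherian base as in Theorem \ref{thm:excellent}, and let $A:=A_0[z_1,\dots,z_{d-2}]$, with the variables in degree zero. It is Gorenstein by Proposition \ref{prop:gorenstein}. A noetherian base for $A$, composed with the surjection $A\to A_0$, would be one for $A_0$.

Each of the three excluded properties of $A'$ would provide a noetherian base for $A$. For the second, the base is the map $(A')^0\to A'$.
\end{proof}

\end{document}
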